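\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corI}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\depth}{depth}
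\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Reductions of integrally closed ideals]{Reductions of integrally closed ideals over a finite residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a local Noetherian ring of dimension $d\ge 2$ whose residue field has $q$ elements, and let $\nu(I)$ be the least number of generators of a reduction of an ideal $I$. Fouli and Olberding proved that $\nu$ is unbounded. We show that $\nu$ is unbounded on integrally closed ideals if and only if $d\ge 3$, and that in this case it takes every value $n\ge d$ on integrally closed $\m$-primary ideals. We also determine the growth of $\nu$, in every such ring, up to an additive constant. Its maximum on the ideals containing $\m^t$ is $(d-1)\log_q t+O(1)$. On the integrally closed ones the maximum is $\alpha(R)\log_q t+O(1)$, where $\alpha(R)$ is given explicitly in terms of the geometric components of the completion of $R$. If $d\ge3$ and $R$ is Cohen--Macaulay or analytically normal, then $\alpha(R)=d-1$.
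\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a local Noetherian ring of dimension $d$ with residue field $k$. An ideal $J\subseteq I$ is a \emph{reduction} of the ideal $I$ if the two have the same integral closure. We write $\nu(I)$ for the least number of generators of a reduction of $I$. When $k$ is infinite, $\nu(I)\le d$ for every proper ideal, by a theorem of Northcott and Rees \cite{NR}. When $k$ is finite, Fouli and Olberding \cite{FO} computed the maximum of $\nu$ for $d=1$. For $d\ge2$ they proved that there is no maximum: for each $n\ge d$, some $\m$-primary ideal needs $n$ generators and has no proper reduction \cite[Theorem B]{FO}.

Their theorem does not say how fast $\nu$ grows, and its proof gives no control of the integral closures of the ideals it produces. The second point matters because $\nu(\ol I)$, the least number of elements that generate $I$ up to integral closure, can be much smaller than $\nu(I)$. For integrally closed ideals, Heinzer, Ratliff and Rush \cite[Example 2.3]{HRR} found two-dimensional rings with $\nu(\m)>2$, and Heinzer and Shannon \cite[Question 5.6]{HeS} raised the problem for two-dimensional regular rings (see Example~\ref{ex:FO}). Our first theorem decides, for every local ring, whether unboundedness survives integral closure.

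\begin{thmA}
Let $(R,\m)$ be a local Noetherian ring of dimension $d$ with finite residue field.
\begin{enumerate}[\rm(1)]
\item If $d\le 2$, there is an integer $n$ such that every integrally closed ideal of $R$ has an $n$-generated reduction.
\item If $d\ge 3$, then for each $n\ge d$ there is an integrally closed $\m$-primary ideal $I$ with $\nu(I)=n$.
\end{enumerate}
\end{thmA}

An $n$-generated reduction of the ideal in (2) has the properties in \cite[Theorem B]{FO}, and in addition no ideal with fewer generators has the same integral closure.

The second theorem gives the rate of growth. Let $|k|=q$, and put
\[
\nu_R(t)=\max\{\nu(I):\m^t\subseteq I\subseteq\m\},\qquad
\ol\nu_R(t)=\max\{\nu(I):\m^t\subseteq I=\ol I\subseteq\m\}.
\]
Let $R_j$ be the finite \'etale local $\widehat R$-algebra with residue field $\F_{q^j}$. The number of its minimal primes is at most the sum of the multiplicities of the irreducible components of $\Spec\widehat R$. Let $\widetilde R$ be an $R_j$ for which this number is largest. In analogy with the graph of Hochster and Huneke \cite{HH}, let $\cG(R)$ be the graph on the minimal primes of $\widetilde R$ in which distinct primes $P,P'$ are joined if $\dim\widetilde R/(P+P')\ge2$. The cyclic Galois group of $\widetilde R$ over $\widehat R$ acts on $\cG(R)$. Neither the graph nor the orbits change when $j$ is replaced by a multiple. For a connected component $\Gamma$ of $\cG(R)$, let $d_\Gamma=\max_{P\in\Gamma}\dim\widetilde R/P$, and let $f_\Gamma$ be the number of conjugates of $\Gamma$. Define
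\[
\alpha(R)=\max\Big\{\frac{d_\Gamma-1}{f_\Gamma}: d_\Gamma\ge3\Big\},
\]
with $\alpha(R)=0$ if $d\le2$.

\begin{thmB}
Let $R$ be a local Noetherian ring of dimension $d\ge2$ whose residue field has $q$ elements. Then, as $t\to\infty$,
\[
\nu_R(t)=(d-1)\log_q t+O(1)\qquad\text{and}\qquad \ol\nu_R(t)=\alpha(R)\log_q t+O(1).
\]
\end{thmB}

In the most familiar rings, therefore, integrally closed ideals need as many generators for their reductions as arbitrary ideals do (see Corollary~\ref{cor:CM}).

\begin{corI}
If $d\ge3$, and if $\depth R\ge3$ or $\widehat R$ is normal, then $\ol\nu_R(t)=(d-1)\log_q t+O(1)$.
\end{corI}

One cannot also require the ideals in Theorem A(2) to have no proper reduction: for large $n$ this is impossible in every ring (Corollary~\ref{cor:mu}). We do not determine the best additive constants in Theorem B or the least $n$ in Theorem A(1).

The lower bounds come from partial fractions $\sum h_{i,a}/(y_i-a)$ in $d-1$ coordinates $y_i$ on a blowup of $\Spec R$. Certain sums of the numerators $h_{i,a}$ are detected by valuations, so their vanishing passes to the integral closure. With two or more coordinates there are enough such sums to encode the addition law of a large finite vector space, and an $n$-generated reduction then embeds this space in the $n$th power of a fixed finite field.

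\medskip

\emph{Notation.} Local rings are Noetherian. The integral closure of $I$ is $\ol I$, its minimal number of generators is $\mu(I)$, and $e(-)$ denotes multiplicity. Unless otherwise stated, $(R,\m)$ has finite residue field $k$, with $q$ elements and characteristic $p$. The letter $C$ denotes constants that depend only on the ring.

\section{Preliminaries}

This section contains the tools for the main results: a count of rational points, a bound for two-dimensional rings, and the construction with partial fractions.

We use the following facts freely. For a proper ideal $I$, let $X(I)=\Proj\bigoplus_n I^n/\m I^n$. Elements of $I$ generate a reduction if and only if they have no common zero on $X(I)$ \cite[Proposition 8.2.4]{HS}. In particular, $\nu(I)=\nu(I\widehat R)$. Integral dependence on an ideal can be tested modulo the minimal primes, after a faithfully flat extension, and, in a domain, in the valuation overrings \cite[1.1.5, 1.6.2, 6.8.3]{HS}. If $I$ is $\m$-primary and integrally closed, then so is $I\widehat R$, because $\widehat R=R+I\widehat R$. So is $IR_j$: if $g\in\ol{IR_j}$, then $\Tr(gR_j)\subseteq\ol{IR_j}\cap\widehat R=I\widehat R$, and the trace form is perfect. Finally, over a local ring of dimension at most one, the ideals have boundedly many generators \cite[Chapter 3]{Sa}. Hence the submodules of a $b$-generated module over such a ring need at most $Cb$ generators.

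We begin with the count. For $J=0$ it is a version, in any dimension, of the upper bound in \cite[Theorem A]{FO}.

\begin{proposition}\label{count}
Let $I=J+I_0$ be a proper ideal of $R$, and let $X_1,\dots,X_s$ be the reduced irreducible components of $X(I)$. There are $g_1,\dots,g_n\in I_0$ such that $J+(g_1,\dots,g_n)$ is a reduction of $I$ and
\[
q^n\le 1+\sum_i\deg(X_i)\,(q^{\dim X_i+1}-1).
\]
\end{proposition}

\begin{proof}
Choose $g_1,\dots,g_n\in I_0$ giving a reduction, with $n$ least. We may assume $n>0$. Together with generators $h_1,\dots,h_b$ of $J$, they define a finite linear projection $\phi=(h:g)\colon X(I)\to\mathbb P^{b+n-1}_k$. Suppose that a $k$-point whose first $b$ coordinates vanish is not in the image. After an invertible linear change of the $g_i$, this point is $(0:\dots:0:1)$. Then $g_n$ can be omitted, a contradiction. So the image has at least $(q^n-1)/(q-1)$ rational points.

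On the other hand, $\phi(X_i)$ has dimension $\dim X_i$ and degree at most $\deg X_i$. An equidimensional projective algebraic set of dimension $a$ and degree $\delta$ has at most $\delta(q^{a+1}-1)/(q-1)$ rational points \cite[Theorem 2.1]{LR}. The inequality follows.
\end{proof}

Write $\delta(I)=\sum_i\deg X_i$. The proof of the next lemma combines $\m$-fullness with Lech's inequality, as in Dao and Smirnov \cite[Theorem 3.1]{DS}. If $\m=(z_1,\dots,z_s)$, we let
\begin{equation}\label{generic}
R^*=R[Z_1,\dots,Z_s]_{\m R[Z]},\qquad x=\textstyle\sum_i z_iZ_i .
\end{equation}
Then $x\notin\fp R^*$ for every prime $\fp\ne\m$ of $R$, and $\dim R^*/xR^*=d-1$ if $d=\dim R\ge1$.

\begin{lemma}\label{degree}
Let $R$ be complete of dimension $d\ge1$. If $\m^t\subseteq I\subseteq\m$, then $\mu(I)$ and $\delta(I)$ are at most $Ct^{d-1}$. If $I$ is also integrally closed, then $\delta(I)\le C\mu(I)$.
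\end{lemma}

\begin{proof}
Put $\chi(I)=\len R^*/(\m I,x)$, so that $\chi(I)\le Ct^{d-1}$. The kernel and cokernel of $x$ on $R^*/\m IR^*$ have the same length, so
\[
\chi(I)=\len\big((\m IR^*:x)/\m IR^*\big)\ge\mu(I).
\]
Equality holds if $I=\ol I$. Indeed, let $g\in R[Z]$ satisfy $xg\in\m IR^*$, and let $\fc$ be its content. If $V$ is a valuation overring of $R/P$, with $P$ a minimal prime, Gauss's lemma gives $\m\fc V\subseteq\m IV$. As $\m V$ is nonzero and principal, $\fc V\subseteq IV$. Thus $\fc\subseteq\ol I=I$.

It remains to show that $\delta(I)\le C\chi(I)$. Since $X(I)$ is the union of the sets $X(I(R/P))$ over the minimal primes $P$, we may assume that $R$ is a complete domain. Then $X(I)$ has pure dimension $d-1$, by the dimension formula. From $\mu(I^n)\le\chi(I^n)\le\len R^*/(I^{n+1},x)$ we get $\delta(I)\le e(I(R^*/xR^*))$. By Lech's inequality \cite[Theorem 3]{Le}, this is at most $(d-1)!\,e(R^*/xR^*)\len R^*/(I,x)\le C\chi(I)$.
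\end{proof}

We turn to dimension two. For an infinite residue field, the bound $b+1$ below is that of Rees \cite{Re} for reductions of modules of rank $b$. The point here is that the residue field is arbitrary.

\begin{proposition}\label{surface}
Let $A$ be a domain that is a finite extension of a two-dimensional regular local ring $S$. Let $Q$ be an ideal of $A$ generated by $b$ elements as an $S$-module. Every ideal $I$ of $A$ with $I=Q\cap\ol I$ has a reduction generated by $b+1$ elements.
\end{proposition}

\begin{proof}
Assume $I\ne0$. Choose a surjection $\phi\colon S^b\to Q$ and let $M=\phi^{-1}(I)$. Since $I\cap S\neq0$, the module $M$ has rank $b$. There is a composition $X\to\Spec S$ of one or more blowups of closed points that makes the ideal of $b\times b$ minors of a generating matrix of $M$ invertible. Moreover $H^0(\cO_X)=S$, $H^1(\cO_X)=0$, and $H^2$ vanishes on coherent sheaves; see \cite{Li} for these facts. By Cramer's rule, $\cE=M\cO_X\subseteq\cO_X^b$ is locally free of rank $b$.

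Each valuation overring $V$ of $A$ contains a local ring of $X$. So if $z\in H^0(\cE)\subseteq S^b$, then $\phi(z)\in IV$ for all $V$, and $\phi(z)\in Q\cap\ol I=I$. For the same reason, $\phi$ maps sections that generate $\cE$ to generators of a reduction of $I$. It suffices to generate $\cE$ by $b+1$ sections.

The reduced closed fiber $E$ of $X$ is a normal crossing divisor. Its components $E_i\cong\mathbb P^1_{k_i}$ can be numbered so that $k_1$ is the residue field of $S$ and, for $i>1$, the curve $E_i$ meets $E_1\cup\dots\cup E_{i-1}$ in a single reduced point $\xi_i$, with residue field $k_i$. This is clear after the first blowup. It is preserved if each new curve is placed last when the center lies on only one component, and immediately before $E_i$ when the center is $\xi_i$.

It follows that $H^0(\cO_E)=k_1$, and hence that $H^1(\cO_X(-E))=0$. As $\cE(-E)$ is a quotient of a finite sum of copies of $\cO_X(-E)$, also $H^1(\cE(-E))=0$. So sections of $\cE|_E$ lift to $X$. By Nakayama's lemma it is enough to generate $\cE|_E$ by $b+1$ sections.

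The bundle $\cE|_{E_i}$ is globally generated, so it is $\bigoplus_{j=1}^b\cO(a_j)$ with $a_j\ge0$. Let $u,v$ be homogeneous coordinates on $E_i$. The $b\times(b+1)$ matrix with $u^{a_j}$ in position $(j,j)$, with $v^{a_j}$ in position $(j,j+1)$, and with zeros elsewhere defines a surjection $\cO_{E_i}^{b+1}\to\cE|_{E_i}$. Any two surjections from $k_i^{b+1}$ to the fiber $\cE(\xi_i)$ differ by an element of $\mathrm{GL}_{b+1}(k_i)$. Thus, for $i=2,3,\dots$ in turn, we can adjust the surjection on $E_i$ to agree at $\xi_i$ with the one already chosen on $E_1\cup\dots\cup E_{i-1}$. These glue to a surjection $\cO_E^{b+1}\to\cE|_E$.
\end{proof}

\begin{lemma}\label{component}
Let $R$ be complete, and let $P$ be a minimal prime with $\dim R/P\le2$. If $I$ and $L$ are ideals of $R$ with $I=L\cap\ol I$, then $\nu(I(R/P))\le C\mu(L)$.
\end{lemma}

\begin{proof}
We may assume that $L\ne0$ and that $A=R/P$ has dimension two. Choose $c\notin P$ lying in all the other minimal primes, and let $Q=(I+cL)A$. Since $Q/cLA$ is a submodule of $LA/cLA$ and $\dim A/cA\le1$, we have $\mu(Q)\le C\mu(L)$.

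Suppose that $a\in I$, that $g\in L$, and that the image of $a+cg$ lies in $\ol{IA}$. Then $cg$ is integral over $I$ modulo every minimal prime, so $cg\in L\cap\ol I=I$. Hence $IA=Q\cap\ol{IA}$. By Cohen's theorem $A$ is finite over a two-dimensional regular local subring, and Proposition~\ref{surface} applies.
\end{proof}

For the next three statements, let $S$ be a regular local ring with regular system of parameters $\varpi,y_1,\dots,y_r$ and residue field $\kappa$. Let $\pi\in S$ generate a positive power of $\varpi S$. Fix $m\ge3$, and put
\[
N=2^m,\qquad \cA=\Big\{\sum_{j=1}^m\epsilon_j\pi^{2j}:\epsilon_j\in\{0,1\}\Big\},\qquad \Lambda=\{1,\dots,r\}\times\cA .
\]
If $a,a'\in\cA$ first differ in the $j$th digit, then $a-a'$ is a unit times $\pi^{2j}$. So for each $a\in\cA$ the product $\prod_{a'\ne a}(a-a')$ is a unit times $\pi^w$, where
\[
w=\sum_{j=1}^m 2j\,2^{m-j}=4N-2m-4 .
\]
For $\lambda=(i,a)\in\Lambda$, let $\ell_\lambda=y_i-a$. Put $\Delta=\prod_\lambda\ell_\lambda$ and $\Delta_\lambda=\Delta/\ell_\lambda$. The elements $\Delta_\lambda$ are modeled on the generators of the ideal of a star configuration \cite{GHM}.

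\begin{lemma}\label{interp}
If $n>w$ and $g\in(\ell_\lambda,\pi^n)$ for all $\lambda\in\Lambda$, then $g\in(\Delta,\pi^{n-w})$.
\end{lemma}

\begin{proof}
This is trivial if $r=0$. Otherwise let $\Phi_i=\prod_{a\in\cA}(y_i-a)$. By Lagrange interpolation, $\pi^w$ is in the ideal generated by the elements $\Phi_i/(y_i-a)$, $a\in\cA$. Hence $\pi^wg\in(\Phi_i,\pi^n)$. Since $\pi$ is a nonzerodivisor modulo $\Phi_i$, we get $g\in(\Phi_i,\pi^{n-w})$. The elements $\Phi_1,\dots,\Phi_r$ form a regular sequence in the local ring $S/\pi^{n-w}S$, so an element of that ring divisible by each of them is divisible by their product.
\end{proof}

A \emph{block} is a set of four elements of $\cA$ with the same first $m-2$ digits. We call a nonempty set $\tau\subseteq\Lambda$ \emph{admissible} if either it is the product of some $\{i\}$ with a block, or its elements have distinct first coordinates. For a map $\gamma$ from $\Lambda$ to an abelian group, we write $\gamma(\tau)=\sum_{\lambda\in\tau}\gamma(\lambda)$.

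\begin{proposition}\label{residues}
Let $r\ge1$, let $T=4(r+2)N$, and let $K=(\Delta_\lambda:\lambda\in\Lambda)+\pi^TS$. Every $g\in\ol K$ satisfies a congruence
\begin{equation}\label{expand}
g\equiv\sum_{\lambda}h_\lambda\Delta_\lambda \pmod{\pi^{4rN}}
\end{equation}
with $h_\lambda\in S$. The class $\theta_\lambda(g)$ of $h_\lambda$ in $\kappa$ depends only on $g$. For every admissible $\tau$, the ideal
\[
K_\tau=\Big\{g\in\ol K:\sum_{\lambda\in\tau}\theta_\lambda(g)=0\Big\}
\]
is integrally closed.
\end{proposition}

\begin{proof}
Fix $\lambda=(i,a)$, and work in the regular local ring $S/\ell_\lambda S$, which has parameters $\varpi$ and $y_j$ for $j\ne i$. There $K$ becomes $\pi^w(\Delta',\pi^{T-w})$, where $\Delta'=\prod_{j\ne i}\Phi_j$. By normality, $g=\pi^wg_0$ with $g_0$ integral over $(\Delta',\pi^{T-w})$. For $j\ne i$ and $a'\in\cA$, the ideal $(y_j-a',\pi^{T-w})$ is the preimage of a principal ideal of a regular ring. So it is integrally closed, and it contains $g_0$. Lemma~\ref{interp} gives $g_0\in(\Delta',\pi^{T-2w})$.

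Thus there is $h_\lambda\in S$ with $g\equiv h_\lambda\Delta_\lambda$ modulo $(\ell_\lambda,\pi^{T-w})$. The element $g-\sum_\lambda h_\lambda\Delta_\lambda$ lies in every $(\ell_\lambda,\pi^{T-w})$, hence in $(\Delta,\pi^{T-2w})$ by Lemma~\ref{interp}. Since $T-2w>4rN$ and a multiple of $\Delta$ can be absorbed in the sum, this proves \eqref{expand}.

Now let $\tau$ be admissible. Put $n=2m-3$ if $\tau$ comes from a block, and $n=2m+1$ otherwise. If $i$ occurs as a first coordinate in $\tau$, choose $(i,a_i)\in\tau$ and set $n_i=n$. For the other $i$, set $a_i=0$ and $n_i=1$. The ring
\[
V=S/(y_1-a_1-\pi^{n_1},\dots,y_r-a_r-\pi^{n_r})
\]
is a discrete valuation ring with uniformizer $\varpi$ and residue field $\kappa$. Normalize its valuation by $\ord\pi=1$. As $n_i$ is odd, $\ord(y_i-a)=\min\{n_i,\ord(a_i-a)\}$ for $a\in\cA$. Consequently $\ord\Delta\le r(w+2m+1)<4rN$. Also $\pi^n/\ell_\lambda$ lies in $V$, and its residue is $1$ for $\lambda\in\tau$ and $0$ for $\lambda\notin\tau$.

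By \eqref{expand}, $\pi^ng/\Delta$ lies in $V$ and has the same residue as $\sum_{\lambda\in\tau}h_\lambda$. Taking $\tau=\{\lambda\}$ shows that $\theta_\lambda$ is well defined and $S$-linear. In general, $K_\tau$ is the intersection of $\ol K$ with the preimage of the ideal $\varpi\pi^{-n}\Delta V$, so it is integrally closed.
\end{proof}

The next lemma encodes a vector space by sums over admissible sets. Its second part needs $r\ge2$, that is, dimension at least three.

\begin{lemma}\label{labels}
Let $r,s\ge1$ satisfy $8rp^s\le N$, and let $U=\F_p^{rs}$. There is a map $u\colon\Lambda\to U$ with the following properties.
\begin{enumerate}[\rm(1)]
\item The vectors $u(1,a)$ span $U$, and every nonzero vector of $U$ is $u(\tau)$ for some admissible $\tau$.
\item Suppose $r\ge2$. Let $\gamma$ be a map from $\Lambda$ to an $\F_p$-vector space such that $\gamma(\tau)=0$ whenever $\tau$ is admissible and $u(\tau)=0$. Then $\gamma=\Psi\circ u$ for a linear map $\Psi$.
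\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=U_1\oplus\dots\oplus U_r$ with $U_i=\F_p^s$, and let $W=U_1\cup\dots\cup U_r$. For each nonzero $z\in W$, choose a standard basis vector $e_z$ that occurs in $z$ with nonzero coefficient. Label the elements of one block of $\cA$ by $z,-z,0,0$, and those of another by $z-e_z,e_z,-z,0$. There are $N/4\ge2rp^s$ blocks, so all these blocks can be taken distinct. Label the remaining elements by $0$, and let $u(i,a)$ be the label of $a$. The set of labels is $W$, which gives (1).

For (2), let $i\ne i'$. If $a$ and $a'$ have opposite labels, then $\gamma(i,a)=-\gamma(i',a')$. As $W=-W$, it follows that $\gamma(i,a)=\gamma_i(u(i,a))$ for functions $\gamma_i$ on $W$ satisfying $\gamma_i(z)=-\gamma_{i'}(-z)$. Singletons are admissible, so $\gamma_i(0)=0$. The blocks of the first kind give $\gamma_i(-z)=-\gamma_i(z)$, and so all the $\gamma_i$ coincide. The blocks of the second kind give $\gamma_1(z)=\gamma_1(z-e_z)+\gamma_1(e_z)$. By induction on the sum of the coordinates of $z$, read in $\{0,\dots,p-1\}$, the function $\gamma_1$ agrees with the linear map determined by its values on the standard basis.
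\end{proof}

The last lemma maps a given ring to a ring $S$ as above. The field $\kappa$ may be much larger than $k$, and the purpose of the auxiliary ring $B$ is to prevent a resulting loss in the leading constant. The proof uses two published results.
\begin{itemize}
\item \emph{Poonen's Bertini theorem} \cite[Theorem 1.3]{Po}. Given finitely many disjoint smooth subvarieties of $\mathbb P^n_k$ and finitely many closed points outside them, some hypersurface over $k$ misses the points and cuts each subvariety in a smooth, possibly empty, divisor.
\item \emph{Grothendieck's connectedness theorem} \cite[Section 19.2]{BS}. Let $A$ be a complete local ring whose irreducible components have dimension at least three. If $\Spec A$ cannot be disconnected by removing a closed set of dimension at most one, then $A/gA$ has connected punctured spectrum for every nonunit $g$.
\end{itemize}
The device of avoiding finitely many points of small depth is familiar from local Bertini theorems \cite{Fl}.

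\begin{lemma}\label{chart}
Let $R$ be complete and reduced, of dimension $r+1\ge2$. There are a local homomorphism from $R$ to a regular local ring $S$ with regular system of parameters $\varpi,y_1,\dots,y_r$, elements $\pi,x_1,\dots,x_r\in\m$, and an integer $c\ge1$, such that $\pi S$ is a power of $\varpi S$, $\m^cS\subseteq\pi S$, and $x_i=\pi y_i$ in $S$.

Suppose also that $\cG(R)$ has $f$ connected components and that $\dim R/P\ge3$ for every minimal prime $P$. Then these data can be chosen together with a Noetherian $R$-algebra $B$ and an $R$-algebra map $B\to S_{(\varpi,y_1)}$ such that the following hold.
\begin{enumerate}[\rm(1)]
\item The element $\pi$ is in the Jacobson radical of $B$, and $\m^cB\subseteq\pi B$. Also $x_i=\pi y_i$ for elements of $B$ again denoted by $y_i$, of which $y_2,\dots,y_r$ are units.
\item For each $a\in\pi R$, the element $\pi$ is a nonzerodivisor on $D=B/(y_1-a)$, and $D$ is integrally closed in $D[1/\pi]$.
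\item At most $q^f$ elements of $(B/(\pi,y_1))_{\rm red}$ are integral over $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\bigoplus_n\ol{\m^n}$ is Noetherian \cite[Corollary 9.2.1]{HS}, so there is an $\m$-primary ideal $\fq$ all of whose powers are integrally closed. Let $Y=\Proj\bigoplus_n\fq^n$. Let $E$ be the support of the Cartier divisor defined by $\fq\cO_Y$, with its reduced structure. It is projective over $k$, of dimension $r$.

For $z\in\fq$, the coordinate ring $O$ of the chart $D_+(z)$ is integrally closed in $O[1/z]$. If $\fp=(zO:b)$ is an associated prime of $zO$, then $b/z$ is not integral over $O_\fp$, so $(b/z)\fp O_\fp=O_\fp$. Thus $O_\fp$ is a discrete valuation ring. It follows that $\fq\cO_Y$ has no embedded primes. It also follows that the open set $E^\circ\subseteq E$ on which both $Y$ and $E$ are regular is dense in $E$.

For the first assertion, let $S=\cO_{Y,\xi}$, where $\xi$ is a closed point of $E^\circ$ on a component of dimension $r$. Extend a local equation $\varpi$ of $E$ to a regular system of parameters. For large $n$ we can write $y_i=x_i/\pi$, where $x_i,\pi\in\fq^n$ and $\pi S=\fq^nS$. Choose $c$ with $\m^c\subseteq\fq^n$.

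For the second assertion we make these choices with more care. The set
\[
\Theta=\{\zeta\in E\setminus E^\circ:\depth\cO_{Y,\zeta}\le2\}
\]
is finite. Indeed, on a chart $D_+(z)$ choose a function $z'$ that vanishes on $E\setminus E^\circ$ but on no component of $E$. Then $z,z'$ is a regular sequence at each point of $\Theta$ in the chart, so these points are associated primes of $(z,z')$. By Poonen's theorem there is $\varphi\in\fq^{n_0}$, for some $n_0\geq 1$, whose zero scheme $H\subseteq Y$, as a section of $\cO_Y(n_0)$, misses $\Theta$ and cuts $E^\circ$ in a smooth divisor. Put $E'=H\cap E$. Along $E'$, local equations of $\fq\cO_Y$ and of $H$ form a regular sequence. In particular, $H\setminus E$ is dense in $H$, also after flat base change.

We claim that $E'$ has at most $f$ geometric connected components. Let $j$ be sufficiently divisible. Each connected component of $\cG(R)$ defines a closed subset of $\Spec R_j$ to which Grothendieck's theorem applies. So the punctured spectrum of $R_j/\varphi R_j$ has at most $f$ connected components. It is the dense open set $(H\setminus E)\otimes_RR_j$ of $H\otimes_RR_j$, so $H\otimes_RR_j$ has at most $f$ connected components. This scheme is proper over a complete local ring, so the same holds for its closed fiber. The claim follows.

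Choose a finite set $\Sigma$ of closed points of $E'$ whose preimage over $\ol k$ meets every geometric irreducible component and every nonempty intersection of two of them. An open subset of $E'$ containing $\Sigma$ is then dense and has at most $f$ geometric connected components.

The scheme $E'$ has a component of dimension $r-1\ge1$. At its generic point $\cO_Y$ has dimension two, so that point lies in $E^\circ$. Choose a closed point $\xi\in E^\circ\setminus\Sigma$ on this component, and let $S=\cO_{Y,\xi}$. Forms of large degree restrict onto any finite subscheme of $E$. So for large $n$ there are $\pi,x_2,\dots,x_r\in\fq^n$ and $\psi\in\fq^{n-n_0}$, which as sections vanish at no point of $\Sigma$, such that $\pi$ and $\psi$ do not vanish at $\xi$ and $x_2/\pi,\dots,x_r/\pi$ is a regular system of parameters of $\cO_{E',\xi}$. Put $x_1=\varphi\psi$ and $y_i=x_i/\pi$, and choose $\varpi$ and $c$ as before. These data satisfy the first assertion.

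Let $\Omega=D_+(\pi\psi x_2\cdots x_r)$, and let $B$ be the localization of $\cO_Y(\Omega)$ at $1+\pi\cO_Y(\Omega)$. Then (1) holds. Since $\Omega\supseteq\Sigma$, the set $\Omega$ contains the generic points of $E'$, and this gives the map $B\to S_{(\varpi,y_1)}$. The underlying space of $\Spec B/(\pi,y_1)$ is $E'\cap\Omega$. A finite reduced $k$-algebra of dimension $b$ splits into $b$ factors over $\ol k$, so each finite subalgebra of $(B/(\pi,y_1))_{\rm red}$ has dimension at most $f$. This proves (3).

For (2), the sequence $\pi,y_1-a$ is regular in $B$, and locally it is regular in either order. So $\pi$ is a nonzerodivisor on $D$. An associated prime $\fp$ of $\pi D$ is a point of $E'$ at which $\cO_Y$ has depth two, and hence a point of $E^\circ$. There $y_1-a$ and an equation of $E$ form a regular system of parameters of $\cO_Y$, so $D_\fp$ is a discrete valuation ring. If $b\in D$ and $b/\pi^j$ is integral over $D$, then $b\in\pi^jD_\fp$ for all these $\fp$. They are also the associated primes of $\pi^jD$, so $b\in\pi^jD$.
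\end{proof}

\section{Main results}

We first prove Theorem A(1), and then the lower and upper bounds of Theorem B. Theorem A(2) is deduced after these.

\begin{theorem}\label{dimtwo}
If $\dim R\le2$, then $\nu$ is bounded on the integrally closed ideals of $R$.
\end{theorem}

\begin{proof}
We may assume $\dim R=2$. Let $I=\ol I$, and let $L=\bigcup_n(I:\m^n)$. We first recall why $\mu(L)\le C$; compare \cite[Chapter 3]{Sa}. If $L\ne R$, then $\m$ is not associated to $L$, so the element $x$ of \eqref{generic} is a nonzerodivisor on $R^*/LR^*$. Hence $LR^*/xLR^*$ is an ideal of the fixed one-dimensional ring $R^*/xR^*$, and the bound follows.

As $L/I$ has finite length, $L\widehat R=L+I\widehat R$. Together with $\ol{I\widehat R}\cap R=I$, this gives $I\widehat R=L\widehat R\cap\ol{I\widehat R}$. By Lemma~\ref{component}, for each minimal prime $P$ of $\widehat R$ there are at most $C$ elements of $I\widehat R$ that generate a reduction modulo $P$. All these elements together generate a reduction of $I\widehat R$, and $\nu(I)=\nu(I\widehat R)$.
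\end{proof}

\begin{theorem}\label{lower}
If $d=\dim R\ge2$, then $\nu_R(t)\ge(d-1)\log_qt-C$ and $\ol\nu_R(t)\ge\alpha(R)\log_qt-C$.
\end{theorem}

\begin{proof}
Let $R'$ be a quotient of $\widehat R$, and let $I'$ be a proper ideal of $R'$ containing $\m^tR'$. Its preimage $I$ in $R$ contains $\m^t$ and satisfies $IR'=I'$, so $\nu(I)\ge\nu(I')$. Also $I$ is integrally closed if $I'$ is. For the first inequality we may therefore replace $R$ by $\widehat R_{\rm red}$.

For the second we may assume $d\ge3$. Choose $\Gamma$ attaining the maximum in $\alpha(R)$, and replace $R$ by the quotient of $\widehat R$ by $\widehat R\cap\bigcap_{P\in\Gamma}P$. The graph of this ring consists of the $f=f_\Gamma$ conjugates of $\Gamma$. All its irreducible components have dimension at least three, since a component of smaller dimension is an isolated vertex. Thus the second part of Lemma~\ref{chart} applies.

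In either case write $\dim R=r+1$, and fix the data of Lemma~\ref{chart}. Take $s\ge1$ and $N=2^m\ge8rp^s$, and let $T$, $K$ and $u$ be as in Proposition~\ref{residues} and Lemma~\ref{labels}. Lift the coordinates $u_j(\lambda)$ of $u(\lambda)$ to integers, and regard $\cA$ as a subset of $R$. Define
\[
F_j=\pi\sum_{\lambda\in\Lambda}u_j(\lambda)\prod_{(i,a)\ne\lambda}(x_i-\pi a),\qquad
\fa=(F_1,\dots,F_{rs})+\m^{c(rN+T)} .
\]
In $S$ we have $F_j=\pi^{rN}\sum_\lambda u_j(\lambda)\Delta_\lambda$ and $\fa S\subseteq\pi^{rN}K$. So the image of each $g\in\ol\fa$ is $\pi^{rN}g'$ for a unique $g'\in\ol K$.

Let $g_1,\dots,g_n$ generate a reduction of $\ol\fa$, and put
\[
\gamma(\lambda)=(\theta_\lambda(g_1'),\dots,\theta_\lambda(g_n'))\in\kappa^n .
\]
The ideals $(g_1',\dots,g_n')$ and $\pi^{-rN}\fa S$ have the same integral closure. By Proposition~\ref{residues}, one of them lies in $K_\tau$ if and only if the other does. Since $\theta_\lambda(F_j')=u_j(\lambda)$ and $\theta_\lambda(\pi^TS)=0$, this means that
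\begin{equation}\label{same}
\gamma(\tau)=0\iff u(\tau)=0\qquad\text{for every admissible }\tau .
\end{equation}

If the $g_i$ lie in $\fa$, then writing them in terms of the generators of $\fa$ shows that $\gamma=\Psi\circ u$ for an $\F_p$-linear map $\Psi\colon U\to k^n$. By \eqref{same} and Lemma~\ref{labels}(1), $\Psi$ is injective. Therefore
\begin{equation}\label{first}
q^{\nu(\fa)}\ge p^{rs}.
\end{equation}

Now consider the second case, with $g_i\in\ol\fa$. Here $r\ge2$, so \eqref{same} and Lemma~\ref{labels} give $\gamma=\Psi\circ u$ for an injective linear map $\Psi\colon U\to\kappa^n$. We show that its image is small.

Fix $\lambda=(1,a)$ and $g\in\ol\fa$, and let $D=B/\ell_\lambda B$. In $D$, the element $\Delta_\lambda$ is a unit times $\pi^w$, and the other $\Delta_{\lambda'}$ are zero. Let $\rho=\pi^{rN}\Delta_\lambda$, and let $D_0\subseteq D$ be the subring that is the sum of $\pi D$ and the image of $R$. Since $T>w$, the image of $\fa$ lies in $\rho D_0$. Hence $h=g/\rho\in D[1/\pi]$ is integral over $D_0$. By Lemma~\ref{chart}(2), $h\in D$. Its class in $(D/\pi D)_{\rm red}=(B/(\pi,y_1))_{\rm red}$ lies in the integral closure $k'$ of $k$ in that ring, and $|k'|\le q^f$ by Lemma~\ref{chart}(3).

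The ring $D$ maps to the discrete valuation ring $S_{(\varpi,y_1)}/(\ell_\lambda)$. There the expansion \eqref{expand} of $g'$ gives $h\equiv h_\lambda$ modulo $\pi$, because $4rN>w$. So the class of $h_\lambda$ in the domain $S/(\varpi,y_1)$ belongs to the image of $k'$ in its fraction field. The elements of $S/(\varpi,y_1)$ with this property form an additive group of order at most $q^f$, which does not depend on $a$ or $g$. Its image $\kappa'$ in $\kappa$ contains $\theta_\lambda(g')$.

As the vectors $u(1,a)$ span $U$, the injective map $\Psi$ takes values in $(\kappa')^n$. Therefore
\begin{equation}\label{second}
q^{f\nu(\ol\fa)}\ge p^{rs}.
\end{equation}

Finally, $c(rN+T)=c(5r+8)2^m$. Given a large $t$, choose $m$ largest with $c(5r+8)2^m\le t$, and then $s$ largest with $8rp^s\le2^m$. Then $\m^t\subseteq\fa$ and $p^s\ge t/C$. The theorem follows from \eqref{first} and \eqref{second}.
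\end{proof}

\begin{theorem}\label{upper}
If $d=\dim R\ge2$, then $\nu_R(t)\le(d-1)\log_qt+C$ and $\ol\nu_R(t)\le\alpha(R)\log_qt+C$.
\end{theorem}

\begin{proof}
We may assume that $R$ is complete. Let $\m^t\subseteq I\subseteq\m$. Proposition~\ref{count} gives
\begin{equation}\label{nudelta}
q^{\nu(I)}\le q^d\,\delta(I),
\end{equation}
so the first inequality follows from Lemma~\ref{degree}.

Suppose now that $I=\ol I$. Let $\mathcal S$ be a set of representatives of the Galois orbits of the components $\Gamma$ of $\cG(R)$ with $d_\Gamma\ge3$. Fix $\Gamma\in\mathcal S$ and put $f=f_\Gamma$. The stabilizer of $\Gamma$ has fixed ring $R_f\subseteq\widetilde R$. With $P$ running over the minimal primes of $\widetilde R$, let
\[
\fp=R_f\cap\bigcap_{P\in\Gamma}P,\qquad \fc=R_f\cap\bigcap_{P\notin\Gamma}P,\qquad A=R_f/\fp .
\]
Both $\Gamma$ and its complement are preserved by the stabilizer. So the preimage of $V(\fp+\fc)$ in $\Spec\widetilde R$ is the union of the sets $V(P+P')$ with $P\in\Gamma$ and $P'\notin\Gamma$. Hence $\dim R_f/(\fp+\fc)\le1$. It follows that there is an ideal $J_\Gamma\subseteq I$, with at most $C$ generators, that has the same extension as $I$ to $R_f/(\fp+\fc)$.

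Suppose that $g=g_1+g_2\in IR_f$, with $g_1\in\fp$ and $g_2\in\fc$. Modulo each minimal prime of $R_f$, the element $g_2$ is congruent to $g$ or to $0$. So $g_2\in\ol{IR_f}=IR_f$. This shows that
\[
IA=J_\Gamma A+(IR_f\cap\fc)A .
\]
The ring $A$ has dimension $d_\Gamma$, maximal ideal $\m A$, and residue field $\F_{q^f}$. By Proposition~\ref{count} and Lemma~\ref{degree}, there are at most $(d_\Gamma-1)\log_{q^f}t+C$ elements $g_{\Gamma,i}\in IR_f\cap\fc$ that together with $J_\Gamma$ generate a reduction of $IA$.

Pad these lists with zeros to a common length $n\le\alpha(R)\log_qt+C$, and put
\[
g_i=\sum_{\Gamma\in\mathcal S}\Tr_{R_{f_\Gamma}/R}(g_{\Gamma,i})\in I\qquad(1\le i\le n).
\]
A conjugate $\sigma(g_{\Gamma,i})$ lies in every minimal prime outside $\sigma\Gamma$. So $g_i\equiv g_{\Gamma,i}$ modulo each $P\in\Gamma$.

By Lemma~\ref{component} with $L=R$, there is an ideal $J_0\subseteq I$, with at most $C$ generators, that is a reduction of $I$ modulo every minimal prime $P_0$ of $R$ with $\dim R/P_0\le2$. Let $J=J_0+\sum_{\Gamma\in\mathcal S}J_\Gamma+(g_1,\dots,g_n)$. Then $J\widetilde R$ is a reduction of $I\widetilde R$ modulo at least one minimal prime in each Galois orbit, and hence modulo all of them. Thus $J$ is a reduction of $I$, and $\mu(J)\le\alpha(R)\log_qt+C$.
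\end{proof}

Theorems~\ref{lower} and~\ref{upper} together are Theorem B.

To prove Theorem A(2), let $n\ge d\ge3$. Since $\alpha(R)>0$, there is an integrally closed $\m$-primary ideal $I$ with $\nu(I)\ge n$. Choose a chain $J_0\subseteq J_1\subseteq\dots\subseteq J_s=I$ in which $J_0$ is a parameter ideal and each step adjoins one element. Then $\nu(\ol{J_0})=d$ by Krull's height theorem. Adjoining the new element to a reduction of $\ol{J_i}$ gives a reduction of $\ol{J_{i+1}}$, so $\nu(\ol{J_{i+1}})\le\nu(\ol{J_i})+1$. Hence $\nu(\ol{J_i})=n$ for some $i$.

\begin{corollary}\label{cor:CM}
Let $d=\dim R\ge3$. If $\depth R\ge3$ or $\widehat R$ is normal, then $\alpha(R)=d-1$, and so $\ol\nu_R(t)=(d-1)\log_qt+O(1)$.
\end{corollary}

\begin{proof}
It suffices to show that $\cG(R)$ is connected. If $\widehat R$ is normal, then $\widetilde R$ is a normal local ring, and so a domain. If $\depth R\ge3$, every proper ideal $\fc$ of $\widetilde R$ with $\dim\widetilde R/\fc\le1$ has grade at least two. By Hartshorne's theorem \cite{Ha}, removing $V(\fc)$ does not disconnect $\Spec\widetilde R$.
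\end{proof}

The next corollary shows that the conclusion of \cite[Theorem B]{FO} about proper reductions does not extend to integrally closed $\m$-primary ideals in any ring.

\begin{corollary}\label{cor:mu}
Let $d=\dim R\ge1$. Every integrally closed $\m$-primary ideal satisfies
\[
\nu(I)\le\log_q\mu(I)+C .
\]
In particular, those without a proper reduction have boundedly many generators. Under the hypotheses of Corollary~\ref{cor:CM}, there are integrally closed $\m$-primary ideals with $\mu(I)$ arbitrarily large and $\nu(I)\ge\log_q\mu(I)-C$.
\end{corollary}

\begin{proof}
We may assume that $R$ is complete. The upper bound follows from Proposition~\ref{count}, in the form \eqref{nudelta}, and Lemma~\ref{degree}. An ideal without a proper reduction has $\nu(I)=\mu(I)$, which gives the second statement. For the last, take ideals attaining $\ol\nu_R(t)$, and use the bound $\mu(I)\le Ct^{d-1}$ of Lemma~\ref{degree}.
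\end{proof}

\section{Examples}

The first example shows that the two constants in Theorem B can differ even for a complete domain of large dimension.

\begin{example}
Let $d\ge3$ and $f\ge1$. Let $\mathfrak n$ be the maximal ideal of $\F_{q^f}[[x_1,\dots,x_d]]$, and let $R=\F_q+\mathfrak n$. Then $\Spec R_f$ consists of $f$ conjugate regular components, which meet only at the closed point. So $\cG(R)$ has $f$ isolated vertices in one orbit, and
\[
\nu_R(t)=(d-1)\log_qt+O(1),\qquad \ol\nu_R(t)=\frac{d-1}{f}\log_qt+O(1).
\]
\end{example}

Equality occurs in Proposition~\ref{count} in every positive dimension.

\begin{example}
Let $d$ divide $n$, and view $\F_q^n$ as a vector space over $\F_{q^d}$. Its lines are $(q^n-1)/(q^d-1)$ subspaces of dimension $d$ over $\F_q$, and they cover $\F_q^n$. Let $R$ be the local ring at the origin of the union of the corresponding linear subvarieties of $\mathbb A^n_{\F_q}$. Then $X(\m)$ contains every rational point of $\mathbb P^{n-1}$, so $\nu(\m)=n$. Hence $q^{\nu(\m)}=1+\delta(\m)(q^d-1)$.
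\end{example}

The last example explains a discrepancy between our results and \cite{FO}.

\begin{example}\label{ex:FO}
The case $A=Q=S$ of Proposition~\ref{surface} is the setting of the question of Heinzer and Shannon, and there the proposition gives two-generated reductions. In \cite[Example 4.8]{FO}, however, the integrally closed ideal
\[
(x^2y+xy^2,\ xy^5+xy^4+xy^3+x^3,\ y^8+xy^3+x^3+xy^2,\ x^3+xy^2)
\]
of $\F_2[x,y]_{(x,y)}$ is said to have no two-generated reduction. That assertion is not correct. The sum of the second and fourth generators is $xy^2(1+y+y^2+y^3)$, a unit multiple of $xy^2$. So the ideal is $(x^3,x^2y,xy^2,y^8)$.

Let $J=(x^3+y^8,xy^2)$. The elements $x^3$ and $y^8$ have sum in $J$ and product in $J^2$, so both are integral over $J$. Since $(x^2y)^2=x^3\cdot xy^2$, so is $x^2y$. Thus $J$ is a two-generated reduction. Theorems A and B of \cite{FO} do not depend on this example.
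\end{example}

\end{document}
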